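\documentclass[11pt, reqno]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,linktocpage]{hyperref}
\parskip\smallskipamount

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\begin{document}

\title[A Short Proof of the Upper Bound for Policy Iteration on DMDPs]{A Short Proof of the Upper Bound for All Policy Iteration Algorithms on Deterministic MDPs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goenka \emph{et al.} showed that every Policy Iteration (PI) algorithm solves a Deterministic Markov Decision Problem with $n$ states and $k$ actions within $\mathrm{poly}(n,k)\cdot\alpha^n$ iterations, where $\alpha$ is the positive root of $\alpha^2=(k-1)\alpha+1$. We give a short, self-contained proof of this result and of the bound on directed cycles that underlies it, in both cases with a smaller constant. The proof counts paths to a fixed target, by an induction with two cases that treats all $k\ge2$ together.
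\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:introduction}

In a Markov Decision Problem (MDP) (Puterman~\cite{Puterman}), an agent moves among states by choosing actions, and collects a reward at every step. A \emph{policy} fixes one action at each state. The goal is a policy that maximises the expected discounted sum of rewards, whatever the starting state. Policy Iteration (PI) (Howard~\cite{Howard}) searches for one by local changes: as long as some states have improving actions, it switches one or more of these states. Different rules for choosing the switches give different PI algorithms.

With $n$ states and $k$ actions there are $k^n$ policies, and for $k=2$ a PI algorithm can visit every one of them (Melekopoglou and Condon~\cite{MelekopoglouCondon}). Goenka \emph{et al.}~\cite{Goenka} proved that the situation is different in a Deterministic MDP (DMDP), where the state and action determine the next state. For fixed $k$, only an exponentially small fraction of the policies can then be visited, whichever rule is used. Their proof rests on a bound for the number of cycles in a directed multigraph, which they obtain by a long case analysis. This article replaces that analysis with a short induction.

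\subsection{Results.} Let $n,k\ge2$. We prove that every PI algorithm, on every $n$-state, $k$-action DMDP, visits at most
\begin{equation}
\label{eqn:all}
n^3k^2\,\alpha^{n-1} \text{ policies, where } \alpha=\alpha(k)=\frac{k-1+\sqrt{(k-1)^2+4}}{2}.
\end{equation}
This is the main bound of Goenka \emph{et al.}~\cite[Corollary~1]{Goenka}, with a factor of $5$ removed.

The graph-theoretic statement behind \eqref{eqn:all} is the following. Suppose that each of the $n$ vertices of a digraph has at most $k$ outgoing edges, of which at most $k-1$ lead to any one other vertex. Then there are at most $\alpha^{n-1}$ paths between any two vertices (Theorem~\ref{thm:paths}). It follows that the maximum number $F_k(n)$ of cycles in such a digraph satisfies
\begin{equation}
\label{eqn:cycles}
\alpha^n\le F_k(n)<\frac{\alpha}{\alpha-1}\,\alpha^n<3\alpha^n \qquad (n\ge3).
\end{equation}
This recovers the central theorem $F_k(n)=\Theta(\alpha^n)$ of \cite[Theorem~3]{Goenka}, whose proof gives the upper bound $5\alpha^n$.

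Our induction starts with two steps taken from \cite{Goenka}. Edges are shifted until each vertex has at most two out-neighbours, and a vertex with only one in-neighbour is removed by deletion and contraction. The hard case is the one left over, in which the vertices have two in-neighbours and two out-neighbours. In \cite{Goenka} it takes three preparatory lemmas and a tree of subcases. These include two linear programs for $k=3$, a structure theorem for digraphs that avoid two forbidden subgraphs, and a comparison of two families of circulant digraphs. None of this is needed if we count paths to a target $t$, because every such path must arrive through one of the two in-neighbours of $t$. Choosing one leaves the other with a single out-neighbour, and one lemma (Lemma~\ref{lem:saving}) shows that such a vertex saves enough to close the induction.

For completeness we also derive the second bound of Goenka \emph{et al.}~\cite[Corollary~2]{Goenka}: under ``max-gain'' action selection, the number of policies visited is at most
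\begin{equation}
\label{eqn:maxgain}
(n+1)\,n^2k\,(k+1)!^{(n-1)/(k+1)}.
\end{equation}
As in their work, \eqref{eqn:maxgain} relies on Br\`egman's inequality for permanents. The proofs of \eqref{eqn:all} and \eqref{eqn:cycles} use no outside result.

Section~\ref{sec:background} sets up PI and recalls related work. Section~\ref{sec:cycles} contains the counting argument, and Section~\ref{sec:DMDPs} applies it to DMDPs.

\section{Policy iteration}
\label{sec:background}

We give definitions for the deterministic case only, and prove the one property of PI that we need.

\subsection{Deterministic Markov Decision Problems.}

\begin{definition}
A DMDP consists of a set $S$ of $n$ states, a set $A$ of $k$ actions, a next-state function $f:S\times A\to S$, a reward function $R:S\times A\to\mathbb{R}$, and a discount factor $\gamma\in[0,1)$. A \emph{policy} is a map $\pi:S\to A$. Its \emph{value} and \emph{gain} functions are
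\[
V^\pi(s)=\sum_{i\ge0}\gamma^iR(s_i,\pi(s_i)),\qquad
\rho^\pi(s,a)=R(s,a)+\gamma V^\pi(f(s,a))-V^\pi(s),
\]
where $s_0=s$, $s_{i+1}=f(s_i,\pi(s_i))$ is the trajectory of $\pi$ from $s$.
\end{definition}

The definition gives $\rho^\pi(s,\pi(s))=0$, and also
\begin{equation}
\label{eqn:parallel}
\rho^\pi(s,a)-\rho^\pi(s,b)=R(s,a)-R(s,b)\quad\text{whenever } f(s,a)=f(s,b).
\end{equation}

\subsection{Policy improvement.}

\begin{definition}
A policy $\pi'\ne\pi$ is an \emph{improvement} of $\pi$ if $\rho^\pi(s,\pi'(s))>0$ at every state $s$ with $\pi'(s)\neq\pi(s)$. These states are said to be \emph{switched}. A \emph{run} is a sequence of policies $\pi_1,\dots,\pi_\ell$ in which each is an improvement of the one before.
\end{definition}

Along the trajectory $s_0,s_1,\dots$ of $\pi'$ from $s$, telescoping gives
\[
V^{\pi'}(s)-V^\pi(s)=\sum_{i\ge0}\gamma^i\rho^\pi(s_i,\pi'(s_i)).
\]
Hence \emph{an improvement lowers the value of no state, and raises the value of every switched state}. The same identity shows that a policy with no improvement is optimal.

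\subsection{Switching rules.} A PI algorithm is any procedure that extends a run until no improvement is left. A bound on the length of all runs therefore covers all PI algorithms, including those that use memory or randomness. A run has \emph{max-gain} action selection if every switched state $s$ receives an action that maximises $\rho^\pi(s,\cdot)$, where $\pi$ is the current policy. The choice of states to switch remains free.

\subsection{Known results on complexity.} Howard's PI, which switches every state that can be switched, takes $O(k^n/n)$ iterations on general MDPs (Mansour and Singh~\cite{MansourSingh}). Hansen~\cite{Hansen} conjectured a bound of $O(\alpha(2)^n)$ for $k=2$, where $\alpha(2)$ is the golden ratio. The theorem of Goenka \emph{et al.}~\cite{Goenka} confirms this on DMDPs up to a polynomial factor. We know of no earlier proof of that theorem besides theirs.

On DMDPs the choice of rule matters greatly. Making only the single switch of largest gain is strongly polynomial (Post and Ye~\cite{PostYe}), whereas other rules can take $\Omega(k^{n/2})$ iterations (Ashutosh \emph{et al.}~\cite{Ashutosh}). A recent preprint of Zhong and Ye~\cite{ZhongYe} gives an exponential lower bound for Howard's PI itself, on DMDPs with at most two actions per state.

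\section{Number of paths and cycles in digraphs}
\label{sec:cycles}

The goal of this section is Theorem~\ref{thm:paths}. For acyclic digraphs, Fibonacci bounds on the number of paths are classical (Golumbic and Perl~\cite{GolumbicPerl}, Zikan and Schmeichel~\cite{Zikan}, Perl~\cite{Perl}). We apply the elementary recurrence of the acyclic case to a maximal acyclic ``funnel'' inside a general digraph. The way the funnel is grown is, with edges reversed, the interval construction of control flow analysis (Allen~\cite{Allen}).

\subsection{Definitions.} Fix $k\ge2$ and write $q=k-1$, so that
\[
\alpha^2=q\alpha+1\qquad\text{and}\qquad q<\alpha<q+1.
\]
Digraphs are finite, and may have loops and parallel edges. Paths and cycles are directed and repeat no vertex. They are counted as distinct if they use different edges, even parallel ones. We write $p(G;s,t)$ for the number of paths from $s$ to $t$ in $G$. In particular, $p(G;s,s)=1$.

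\begin{definition}
A digraph is \emph{admissible} if each vertex has at most $k$ outgoing edges, of which at most $q$ lead to any one other vertex. We denote by $P_k(n)$ the maximum of $p(G;s,t)$ over admissible digraphs $G$ on $n$ vertices and over vertices $s,t$ of $G$.
\end{definition}

Deleting edges or vertices preserves admissibility. We need one further operation.

\begin{definition}
A set $U$ of vertices of $G$ is a \emph{funnel} with \emph{outlet} $z\notin U$ if every edge that starts in $U$ ends in $U\cup\{z\}$. To \emph{collapse} $U$, redirect to $z$ each edge that enters $U$ from outside, and then delete $U$. The result is denoted by $G/U$.
\end{definition}

\subsection{Bounds for directed multigraphs.} The first lemma records the cost of a collapse.

\begin{lemma}
\label{lem:collapse}
Let $U$ be a funnel in $G$ with outlet $z$, let $t\notin U$, and suppose that $p(G;v,z)\le c$ for all $v\in U\cup\{z\}$. Then $p(G;s,t)\le c\cdot p(G/U;s',t)$, where $s'=z$ if $s\in U$, and $s'=s$ otherwise.
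\end{lemma}

\begin{proof}
A path can leave $U$ only by moving to $z$. So the vertices of an $s$--$t$ path that lie in $U$, if any, form a single stretch immediately before $z$. Removing this stretch leaves an $s'$--$t$ path in $G/U$. Redirected edges keep their identities, so the new path tells us the first vertex $v$ of $U\cup\{z\}$ on the original path, if there is one. The original is then determined by a path from $v$ to $z$. Thus each new path arises at most $c$ times.
\end{proof}

A collapse can destroy admissibility, by creating $k$ parallel edges from some vertex to $z$. But such a vertex could have been added to the funnel. This observation gives a saving whenever a vertex has only one out-neighbour.

\begin{lemma}
\label{lem:saving}
Suppose that $P_k(i)\le\alpha^{i-1}$ for $1\le i<m$. Let $G$ be an admissible digraph on $m$ vertices, and let $s,t$ be vertices of $G$. If a vertex $w\ne t$ has exactly $d\ge1$ outgoing edges, all leading to one vertex $z\ne w$, then
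\[
p(G;s,t)\le(qd+1)\,\alpha^{m-3}.
\]
\end{lemma}

\begin{proof}
Delete the edges leaving $t$, which no $s$--$t$ path uses. Start a list with $v_0=z$ and $v_1=w$. For as long as possible, append a new vertex, other than $t$, all of whose outgoing edges end at vertices already listed. If the list stops at $v_j$, then $U=\{v_1,\dots,v_j\}$ is a funnel with outlet $z$. Moreover $G/U$ is admissible, since an unlisted vertex with $k$ edges into $U\cup\{z\}$ could have been appended.

Define the non-decreasing sequence
\begin{equation}
\label{eqn:recurrence}
c_0=1,\qquad c_1=d,\qquad c_i=qc_{i-1}+c_{i-2}\quad(i\ge2).
\end{equation}
For $2\le i\le j$, the vertex $v_i$ has at most $q+1$ outgoing edges. At most $q$ of them lead to $v_{i-1}$, and the others lead to earlier vertices of the list. By induction, $p(G;v_i,z)\le c_i\le c_j$ for $0\le i\le j$.

Next, $c_i\le(qd+1)\alpha^{i-2}$ for all $i\ge1$. For $i=1$ this holds because $d\alpha=qd+d/\alpha$ and $d\le q<\alpha$. For $i=2$ it is an equality, and the rest follows from $\alpha^2=q\alpha+1$. Lemma~\ref{lem:collapse} now gives
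\[
p(G;s,t)\le c_j\,P_k(m-j)\le(qd+1)\,\alpha^{j-2}\,\alpha^{m-j-1}=(qd+1)\,\alpha^{m-3}.\qedhere
\]
\end{proof}

With this saving in hand, the induction has two cases.

\begin{theorem}
\label{thm:paths}
For all $n\ge1$ and $k\ge2$, we have $P_k(n)\le\alpha^{n-1}$.
\end{theorem}

\begin{proof}
We use induction on $n$. Let $G$ be admissible with $n$ vertices, and write $p=p(G;s,t)$. If $s=t$, and in particular if $n=1$, then $p=1$. So let $s\ne t$. Delete all loops, all edges entering $s$, and all edges leaving $t$. This does not change $p$.

Suppose that a vertex $u$ has three or more out-neighbours. Let $x$ and $y$ be two of them, receiving $a$ and $b$ edges from $u$. A path uses at most one edge leaving $u$, so $p=p_0+ap_x+bp_y$ with coefficients that do not depend on $a$ and $b$. Say $p_x\ge p_y$. Then redirecting the $b$ edges to $x$ does not decrease $p$. It also preserves admissibility, because the third out-neighbour forces $a+b\le q$. By repeating this step, we may assume that every vertex has at most two out-neighbours.

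\smallskip
\noindent\textit{Case 1. Some vertex $x\ne s$ has at most one in-neighbour.} If it has none, then either $x=t$ and $p=0$, or we delete $x$ and use induction. Otherwise let $u$ be its in-neighbour, and note that $u\ne t$. Say $u$ has $a\ge1$ edges to $x$, and $b\ge0$ further edges, all to one vertex $y$. We count two kinds of $s$--$t$ paths.

For the paths that use none of the $b$ edges, delete these edges and collapse the funnel $\{u\}$ into $x$. The result is admissible, because $x$ had no in-neighbour but $u$. By Lemma~\ref{lem:collapse}, there are at most $a\alpha^{n-2}$ such paths.

A path that uses one of the $b$ edges avoids $x$, and avoids all edges into $y$ from vertices other than $u$. If there is such a path, delete $x$ and those edges, and collapse the funnel $\{u\}$ into $y$. The result has $n-2$ vertices and is admissible for the same reason. So there are at most $b\alpha^{n-3}$ such paths.

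Since $a\le q$ and $a+b\le q+1$, we obtain
\[
p\le(a\alpha+b)\,\alpha^{n-3}\le(q\alpha+1)\,\alpha^{n-3}=\alpha^{n-1}.
\]

\smallskip
\noindent\textit{Case 2. Every vertex other than $s$ has at least two in-neighbours.} Count the ordered pairs of vertices that are joined by an edge. There are at least $2(n-1)$ by the assumption of this case, and at most $2(n-1)$ because $t$ has no out-neighbour. Hence every vertex other than $t$ has exactly two out-neighbours, and $t$ has exactly two in-neighbours $v$ and $w$. Say they have $a$ and $b$ edges to $t$, respectively, where $1\le a,b\le q$. Then
\[
p=a\cdot p(G-t;s,v)+b\cdot p(G-t;s,w).
\]
In $G-t$, the vertex $w$ has a single out-neighbour and at most $k-b$ outgoing edges. Likewise $v$ has a single out-neighbour and at most $k-a$ outgoing edges. Applying Lemma~\ref{lem:saving} to both terms, with $m=n-1$, gives $p\le g(a,b)\,\alpha^{n-4}$, where
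\[
g(a,b)=a\bigl(q(k-b)+1\bigr)+b\bigl(q(k-a)+1\bigr).
\]
The function $g$ is symmetric and is affine in each variable, so its maximum on $[1,q]^2$ is one of
\[
g(1,1)=2q^2+2,\qquad g(q,q)=2q^2+2q,\qquad g(1,q)=q^3+2q+1.
\]
The last is the largest, since $2q^2\le q^3+1$ both for $q=1$ and for $q\ge2$. Finally, $\alpha<q^2+1$ gives
\[
q^3+2q+1<q^3+2q+\frac{q^2+1}{\alpha}=(q^2+1)\alpha+q=\alpha^3.
\]
Hence $p\le\alpha^{n-1}$.
\end{proof}

The bound on cycles follows, although we shall not need it for PI. Recall that $F_k(n)$ is the maximum number of cycles in an admissible digraph on $n$ vertices. Requiring outdegree exactly $k$, as in \cite{Goenka}, gives the same maximum, because loops can be added freely.

\begin{corollary}
\label{cor:cycles}
We have $F_k(n)<\alpha^{n+1}/(\alpha-1)<3\alpha^n$ for $n\ge1$, and $F_k(n)\ge\alpha^n$ for $n\ge3$.
\end{corollary}

\begin{proof}
Let $v$ be a vertex of an admissible digraph on $m$ vertices. If $v$ has $k$ loops, it lies on exactly $k$ cycles. Otherwise split $v$ into a vertex $s$ that takes its outgoing edges and a vertex $t$ that takes its incoming edges. The result is admissible, and the cycles through $v$ become its $s$--$t$ paths, of which there are at most $\alpha^m$ by Theorem~\ref{thm:paths}. Now delete the vertices one at a time. Since $k<\alpha+1\le\alpha^2$,
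\[
F_k(n)\le\sum_{m=1}^n\max\{k,\alpha^m\}\le1+\alpha+\dots+\alpha^n<\frac{\alpha^{n+1}}{\alpha-1}.
\]
This is less than $3\alpha^n$ because $\alpha>3/2$.

For the lower bound we use the example of Goenka \emph{et al.}~\cite{Goenka}. Its vertex set is $\mathbb{Z}/n\mathbb{Z}$, with $q$ edges from $i$ to $i+1$ and one edge from $i$ to $i+2$. Take $d=q$ in \eqref{eqn:recurrence}. Of the cycles that wind around once, $c_n$ pass through $0$ and $c_{n-2}$ jump over it. We have $c_n+c_{n-2}=\alpha^n+(-\alpha)^{-n}$, since both sides satisfy the same recurrence and agree at $n=2,3$. This settles even $n$. For odd $n$, the edges from $i$ to $i+2$ form one more cycle.
\end{proof}

\subsection{Bounds for digraphs without parallel edges.} This subsection is used only for \eqref{eqn:maxgain}. The argument is that of Goenka \emph{et al.}~\cite{Goenka}, who follow Dvo\v{r}\'ak \emph{et al.}~\cite{Dvorak}, applied directly to paths. Br\`egman~\cite{Bregman} proved that a square $0$--$1$ matrix with positive row sums $r_1,\dots,r_m$ has permanent at most $\prod_i(r_i!)^{1/r_i}$. As $(r!)^{1/r}$ increases with $r$, the permanent is at most $(r!)^{m/r}$ whenever all row sums are at most $r$.

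\begin{proposition}
\label{prop:simple}
If $G$ has $n$ vertices, outdegrees at most $k$, and no parallel edges, then $p(G;s,t)\le(k+1)!^{(n-1)/(k+1)}$ for all $s,t$.
\end{proposition}

\begin{proof}
We may assume $s\ne t$. Form a $0$--$1$ matrix with a row for each vertex $u\ne t$ and a column for each vertex $v\ne s$, whose $(u,v)$ entry is $1$ exactly when $u=v$ or there is an edge from $u$ to $v$. Its row sums are at most $k+1$. An $s$--$t$ path defines a bijection from rows to columns, which sends each vertex on the path to its successor and fixes the other vertices. Distinct paths give distinct non-zero terms of the permanent, so Br\`egman's inequality proves the claim.
\end{proof}

\section{Bounds for policy iteration on deterministic MDPs}
\label{sec:DMDPs}

The link between PI and path counting is due to Goenka \emph{et al.}~\cite{Goenka}. They observe that the value of a state is fixed by a path together with one closing edge, and that \eqref{eqn:parallel} restricts switches between parallel edges. We use both observations. In place of their equivalence relations on ``path-cycles'', we cut a run into a few shorter runs.

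\begin{definition}
The \emph{digraph of a run} $\pi_1,\dots,\pi_\ell$ has vertex set $S$. It has one edge from $s$ to $s'$, labelled $r$, for each distinct triple $(s,s',r)$ of the form $\bigl(s,f(s,\pi_i(s)),R(s,\pi_i(s))\bigr)$. Its outdegrees are at most $k$.
\end{definition}

\begin{lemma}
\label{lem:run}
Let $G$ be the digraph of a run $\pi_1,\dots,\pi_\ell$. If $p(G;s,t)\le B$ for all $s,t\in S$, then $\ell\le n^2kB$.
\end{lemma}

\begin{proof}
Follow $\pi_i$ from $s$ until a state first repeats. This traces a path in $G$ from $s$ to some state $t$, followed by one edge leaving $t$. The path and the edge determine the whole sequence of rewards, and hence $V^{\pi_i}(s)$. So each state takes at most $nkB$ different values during the run. Every step raises some value and lowers none, which gives $\ell-1\le n(nkB-1)$.
\end{proof}

\subsection{Policy iteration with arbitrary action selection.} The digraph of a run can fail to be admissible only at a state whose $k$ actions all have the same next state. Following \cite{Goenka}, call such a state \emph{non-branching}.

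\begin{theorem}
\label{thm:all}
Every run on an $n$-state, $k$-action DMDP has at most $n^3k^2\alpha^{n-1}$ policies.
\end{theorem}

\begin{proof}
By \eqref{eqn:parallel}, each switch at a non-branching state strictly raises the reward collected there. Such a state is therefore switched at most $k-1$ times. Cut the run between $\pi_i$ and $\pi_{i+1}$ whenever that step switches a non-branching state. This leaves at most $n(k-1)+1\le nk$ shorter runs. In the digraph of each, every non-branching state has just one outgoing edge, so the digraph is admissible. By Theorem~\ref{thm:paths} and Lemma~\ref{lem:run}, each shorter run has at most $n^2k\alpha^{n-1}$ policies.
\end{proof}

\subsection{Policy iteration with max-gain action selection.} Here a different choice of cuts removes parallel edges altogether.

\begin{theorem}
\label{thm:maxgain}
Every run with max-gain action selection on an $n$-state, $k$-action DMDP has at most $(n+1)\,n^2k\,(k+1)!^{(n-1)/(k+1)}$ policies.
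\end{theorem}

\begin{proof}
Cut the run at each step in which some state is switched for the first time. This leaves at most $n+1$ shorter runs. Throughout any one of them, a given state either keeps its initial action or holds only actions chosen by the max-gain rule. By \eqref{eqn:parallel}, an action chosen by that rule has the largest reward among the actions with the same next state. Hence the digraph of each shorter run has no parallel edges, and the claim follows from Proposition~\ref{prop:simple} and Lemma~\ref{lem:run}.
\end{proof}

\section{Summary and outlook}

The bound of Goenka \emph{et al.}~\cite{Goenka} for all PI algorithms on DMDPs, and their bound on cycles in directed multigraphs, both follow from the inequality $P_k(n)\le\alpha^{n-1}$. Two choices keep its proof short. Counting paths supplies a vertex, the target, that everything being counted must visit. Collapsing a maximal funnel preserves admissibility automatically, so there is no need to classify the edges that can safely be contracted.

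By Corollary~\ref{cor:cycles}, the base $\alpha$ cannot be lowered in the counting problem. It may still be possible to lower it for PI, where the lower bound of Ashutosh \emph{et al.}~\cite{Ashutosh} has base $\sqrt{k}$. Doing so would require an argument that a single run cannot realise most of the values allowed by Lemma~\ref{lem:run}.

\begin{thebibliography}{99}

\bibitem{Allen}
F.~E. Allen, \emph{Control flow analysis}, ACM SIGPLAN Notices \textbf{5} (1970), no.~7, 1--19.

\bibitem{Ashutosh}
K.~Ashutosh, S.~Consul, B.~Dedhia, P.~Khirwadkar, S.~Shah, and S.~Kalyanakrishnan, \emph{Lower bounds for policy iteration on multi-action MDPs}, Proc. 59th IEEE Conference on Decision and Control, 2020.

\bibitem{Bregman}
L.~M. Br\`egman, \emph{Some properties of nonnegative matrices and their permanents}, Soviet Math. Dokl. \textbf{14} (1973), 945--949.

\bibitem{Dvorak}
Z.~Dvo\v{r}\'ak, N.~Morrison, J.~A. Noel, S.~Norin, and L.~Postle, \emph{Bounding the number of cycles in a graph in terms of its degree sequence}, European J. Combin. \textbf{91} (2021), 103206.

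\bibitem{Goenka}
R.~Goenka, E.~Gupta, S.~Khyalia, P.~Agarwal, M.~S. Wajid, and S.~Kalyanakrishnan, \emph{Upper bounds for all and max-gain policy iteration algorithms on deterministic MDPs}, arXiv:2211.15602. Journal version by Goenka, Gupta, Khyalia, and Kalyanakrishnan in Math. Oper. Res., doi:10.1287/moor.2023.0317. Statement numbers and comparisons refer to the arXiv version.

\bibitem{GolumbicPerl}
M.~C. Golumbic and Y.~Perl, \emph{Generalized Fibonacci maximum path graphs}, Discrete Math. \textbf{28} (1979), 237--245.

\bibitem{Hansen}
T.~D. Hansen, \emph{Worst-case analysis of strategy iteration and the simplex method}, Ph.D. thesis, Aarhus University, 2012.

\bibitem{Howard}
R.~A. Howard, \emph{Dynamic programming and Markov processes}, MIT Press, 1960.

\bibitem{MansourSingh}
Y.~Mansour and S.~Singh, \emph{On the complexity of policy iteration}, Proc. 15th Conference on Uncertainty in Artificial Intelligence, 1999, 401--408.

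\bibitem{MelekopoglouCondon}
M.~Melekopoglou and A.~Condon, \emph{On the complexity of the policy improvement algorithm for Markov decision processes}, ORSA J. Comput. \textbf{6} (1994), 188--192.

\bibitem{Perl}
Y.~Perl, \emph{Digraphs with maximum number of paths and cycles}, Networks \textbf{17} (1987), 295--305.

\bibitem{PostYe}
I.~Post and Y.~Ye, \emph{The simplex method is strongly polynomial for deterministic Markov decision processes}, Math. Oper. Res. \textbf{40} (2015), 859--868.

\bibitem{Puterman}
M.~L. Puterman, \emph{Markov decision processes}, Wiley, 1994.

\bibitem{ZhongYe}
H.~Zhong and Y.~Ye, \emph{Policy iteration is not polynomial for deterministic Markov decision processes: the price of algorithmic anarchy}, arXiv:2609.40147, 2026.

\bibitem{Zikan}
K.~Zikan and E.~Schmeichel, \emph{A path counting problem in digraphs}, Fibonacci Quart. \textbf{23} (1985), no.~1.

\end{thebibliography}

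\end{document}
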